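\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Jones slopes, spanning surfaces and the detection of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Howie's characterization of alternating knots remains true when one of his two spanning surfaces is replaced by the degree of the colored Jones polynomial. For a prime knot, a Jones slope and its linear term satisfy a sharp inequality against every essential spanning surface of non-zero slope, and equality forces the knot to be alternating. As a consequence, the degree of the colored Jones polynomial decides whether a prime semi-adequate knot that is neither positive nor negative is alternating, with no reference to its crossing number. The main tool applies to all knots: every Jones slope is the slope of a connected normal surface whose Euler characteristic per sheet bounds the linear term of the degree.
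\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The degree of the colored Jones polynomial of an alternating knot records the boundary slopes and Euler characteristics of its two checkerboard surfaces. Howie proved that, for a pair of spanning surfaces, these numbers suffice to recognize an alternating knot. Precisely, a non-trivial knot is alternating if and only if it has connected spanning surfaces $F,F'$, with slopes $\sigma,\sigma'$, such that
\begin{equation}\label{eq:howie}
\chi(F)+\chi(F')+\tfrac12|\sigma-\sigma'|=2.
\end{equation}
See \cite{How}, and \cite{Gre} for Greene's related characterization. This suggests that the degree of the colored Jones polynomial should detect alternating knots. The obstacle is that for a general knot the degree is not known to come from a surface, and in examples the surface often has several sheets. In this paper we remove that obstacle for one of the two surfaces in \eqref{eq:howie}.

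\subsection{Jones pairs and spanning surfaces}

Let $K\subset S^3$ be a knot with exterior $X$. We use the conventions of Lee \cite{Lee}. Thus $J_K(v,n)$ is the Kauffman bracket of the zero-framed knot decorated by the Jones--Wenzl idempotent on $n-1$ strands, with $v=A^{-1}$. Its minimum and maximum degrees $d(n)$ and $d^*(n)$ are quadratic quasi-polynomials for large $n$ \cite{GL,Gar2}.

\begin{defn}
A pair $(s,x)\in\QQ^2$ is a \emph{Jones pair} of $K$ if, for all large $n$ in some residue class,
\[
d(n)=sn^2-2xn+O(1)\qquad\text{or}\qquad d^*(n)=sn^2+2xn+O(1).
\]
The number $s$ is a \emph{Jones slope}.
\end{defn}

Spanning surfaces are connected and may be non-orientable. A spanning surface $F$ is \emph{incompressible} if no essential curve of $F$ bounds an embedded disk whose interior misses $F$. It is \emph{indecomposable} if no sphere meets $F$ in a single arc that cuts $F$ into two pieces other than disks. It is \emph{essential} if it is $\pi_1$-injective and none of its essential arcs is homotopic into $\partial X$. An essential spanning surface of a prime knot is incompressible and indecomposable, see Section~\ref{sub:last}.

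\begin{thm}\label{thm:main}
Let $F$ be an incompressible, indecomposable spanning surface of a knot $K$, with slope $\sigma\neq0$. Every Jones pair $(s,x)$ of $K$ satisfies
\begin{equation}\label{eq:main}
x+\chi(F)+\tfrac12|s-\sigma|\le 2.
\end{equation}
If equality holds, then $K$ is alternating.
\end{thm}

There is no hypothesis on diagrams of $K$. For example, $8_{21}$ has an essential spanning surface with $\sigma=-12$ and $\chi=-3$, and it has the Jones pair $(1,-2)$ \cite[Table 1]{KL}. The left side of \eqref{eq:main} is then $3/2$.

For large $n$ write $d^*(n)-d(n)=s_1(n)n^2+s_2(n)n+s_3(n)$, with periodic coefficients. Recall that a diagram is \emph{$+$-adequate} (resp.\ \emph{$-$-adequate}) if its all-$+$ (resp.\ all-$-$) state graph has no loops, and that a knot with such a diagram is \emph{semi-adequate}.

\begin{thm}\label{thm:detect}
Let $K$ be a prime knot.
\begin{enumerate}
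\item $K$ is alternating if and only if equality holds in \eqref{eq:main} for some Jones pair and some essential spanning surface of non-zero slope.
\item Suppose that $K$ has a $+$-adequate diagram with a negative crossing, or a $-$-adequate diagram with a positive crossing. Then $s_1(n)+s_2(n)\le4$ for all $n$. Equality holds for some $n$ if and only if $K$ is alternating.
\end{enumerate}
\end{thm}

Part (2) covers every prime semi-adequate knot that is neither positive nor negative. If such a knot has the colored Jones degrees of an alternating knot, it is alternating.

\subsection{The Strong Slope Conjecture and normal surfaces}

The Strong Slope Conjecture \cite{Gar1,KT} predicts that Jones slopes are slopes of essential surfaces, and that the numbers $x$ are their Euler characteristics per sheet. Theorem~\ref{thm:main} rests on a weaker statement that we can prove for all knots.

A triangulation of $X$ is \emph{admissible} if it has one vertex, every edge is non-zero in $H_1(X)=\ZZ$, and one of the three boundary edges is a meridian. Admissible triangulations exist, and the other two boundary edges can be chosen to avoid any given slope (Lemma~\ref{lem:tri}).

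\begin{thm}\label{thm:normal}
Let $(s,x)$ be a Jones pair of a knot $K$. Every admissible triangulation of $X$ with no boundary edge of slope $s$ contains a connected normal surface $S$ with the following property. Its boundary consists of $\kappa\ge0$ trivial curves and of curves of slope $s$ that meet the meridian $m>0$ times in total, and
\[
x\le\frac{\chi(S)-\kappa}{m}.
\]
\end{thm}

\subsection{Known results}

The Strong Slope Conjecture has been verified for adequate knots \cite{FKP1,FKP2}, for their iterated cables \cite{KT}, for families of Montesinos knots \cite{GLV}, and for the near-alternating knots of \cite{Lee}, among others. These proofs isolate a dominant term in a state sum. The present paper started from the question in \cite{Lee} of how the degree relates to spanning surfaces outside the adequate case. Normal surfaces were related to the conjecture in \cite{KL,Lee2}.

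Kalfagianni \cite{Kal} characterized adequate knots by $s_1$ and $s_2$ together with the crossing number $c(K)$ and the Turaev genus. For alternating knots her conditions read $s_1=2c(K)$ and $s_1+s_2=4$, and she pointed out the connection with \eqref{eq:howie}. Theorem~\ref{thm:detect}(2) shows that for the knots it covers the condition $s_1=2c(K)$ is unnecessary. For pairs of essential surfaces of Montesinos knots, the analogue of \eqref{eq:main} is due to Ichihara and Mizushima \cite{IM}.

Several ideas in the proof come from elsewhere. The recursions of Section~\ref{sec:skein} quantize the Ptolemy relations \cite{GTZ}. They are close to Dimofte's quantum gluing equations \cite{Dim} and to the quantum trace maps of \cite{GY,PP}; see also \cite{DG}. Lemma~\ref{lem:extend} uses Rozansky's expansion of the $R$-matrix \cite{Roz}. Passing from leading terms of equations to normal surfaces is familiar from gluing equations \cite{Til}. Section~\ref{sub:elim} is modeled on the bounds of Kashiwara and Lichtin for roots of Bernstein--Sato polynomials \cite{Kas,Lic}.

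Our results have two limits. We do not show that the surface of Theorem~\ref{thm:normal} is essential, and so we do not prove that $s_1+s_2=4$ characterizes alternating knots among \emph{all} knots. Also, the hypothesis $\sigma\ne0$ is needed to place $F$ in an admissible triangulation, so Seifert surfaces are not covered.

\subsection*{Organization}
Section~\ref{sec:skein} derives recursions from a triangulation. Section~\ref{sec:slopes} proves Theorem~\ref{thm:normal}. Section~\ref{sec:count} proves the inequality \eqref{eq:main}. Section~\ref{sec:alt} treats equality and proves Theorem~\ref{thm:detect}.

\section{Skein theory on a triangulation}\label{sec:skein}

\subsection{Admissible triangulations}

\begin{lem}\label{lem:tri}
Let $F$ be a spanning surface with slope $\sigma\ne0$, and let $\sigma'=\sigma\pm1$. Then $X$ has an admissible triangulation that contains $F$ as a subcomplex and has boundary edges of slopes $\infty,\sigma,\sigma'$.
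\end{lem}

Adding crosscaps gives spanning surfaces of arbitrarily large slope, so this justifies the existence statement in the introduction. The last step of the proof is the snake construction of Kalelkar, Schleimer and Segerman \cite{KSS}.

\begin{proof}
Since $\partial F$ is non-zero in $H_1(X)$, the surface $F$ is non-orientable. Cut it into a polygon with boundary word $g_1^2\cdots g_b^2(\partial F)^{-1}$. Then $\sigma$ is even, so $\sigma'\neq0$, and some $g_i$ is non-zero in $H_1(X)$. For adjacent generators, the substitution $(g,g')\mapsto(g^2g',g'^{-1}g^{-1}g')$ preserves $g^2g'^2$, so it is induced by a homeomorphism. On classes in $H_1(X)$ it acts by $(0,t)\mapsto(t,0)\mapsto(2t,-t)$. Hence we may assume that every $g_i$ is non-zero.

Lift the polygon to the infinite cyclic cover $\widetilde X$ and label its vertices by their heights. Adjacent labels differ, and at least three labels occur. Such a polygon can be triangulated by diagonals joining different labels. Indeed, if some label occurs once, cone from that vertex. Otherwise cut off three consecutive vertices with distinct labels and use induction.

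This triangulates $F\cup\partial X$ with one vertex $v$. Extend to $X$, using enough interior vertices that no new edge is a loop. We now remove the interior vertices one at a time, keeping the property that no edge lifts to a loop in $\widetilde X$. Call the $3$-cells of the dual decomposition of $\widetilde X$ \emph{regions}. The property says that no $2$-cell has the same region on both sides.

Let $B$ be a region dual to an interior vertex. Since $\sigma\neq0$, the component of the preimage of $X\setminus F$ containing $B$ is non-compact. So it meets a region $B'$, dual to a lift of $v$, such that no region touches both $B$ and $B'$. In this component choose a generic embedded arc in the union of the $2$-cells, running from $B$ to $B'$ and meeting them only at its ends. Thicken it to a thin tunnel with lens-shaped cross-section, and merge $B$, the tunnel and $B'$ into one region. Do this equivariantly. Where two translates of the arc cross, let one tunnel run over the roof of the other.

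The new region is a ball that does not touch itself. The $2$-cells traversed by the arc are cut into disks. The roof and the floor of the tunnel are each cut at least once, because no region touches both $B$ and $B'$. So they contribute only disks, and strips attached along one side to old $2$-cells. The result is therefore dual to a triangulation. It is unchanged on $F\cup\partial X$ and has one vertex fewer.
\end{proof}

\subsection{Tangles ending at the vertex}

Fix an admissible triangulation with vertex $v$ and edge set $\mathcal E$. Let $\mathcal S\subset S^3$ be a small sphere around $v$, viewed from outside. The corners of the tetrahedra triangulate its hemisphere in $X$. Cone the other hemisphere to a point $\infty$, and call the six new triangles \emph{outer}. The vertices $a\neq\infty$ of $\mathcal S$ are the ends of the edges, and the two ends of an edge $e$ have the same valence $d_e$. Make all triangles equilateral and identify $\mathcal S\setminus\infty$ conformally with $\mathbb C$. Up to scale the metric is
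\begin{equation}\label{eq:metric}
\Big|\prod_a(\zeta-a)^{\alpha_a}\,d\zeta\Big|,\qquad \alpha_a=d_e/6-1\ \text{ for an end $a$ of $e$.}
\end{equation}

Cut $K$ open near $v$ to get a long knot in a box. Join $v$ to the top of the box by a short arc in the neighborhood of $K$, crossing $\mathcal S$ at $\infty$. We consider framed tangles $T$ outside $\mathcal S$, disjoint from $K$ and this arc, with $2k$ ends on $\mathcal S$. When the ends lie in a fixed row, we continue them as a flat band through the ball and along the arc.

Color $T$ by the two-dimensional representation $V$ of $U_q(\mathfrak{sl}_2)$, where $q=A^2$, with the sign conventions that give the Kauffman relations. Color $K$ by the $n$-dimensional representation $V_n$, with highest weight vector $v_0$. We get an intertwiner $V_n\to V_n\otimes V^{\otimes2k}$. Index the basis of $V^{\otimes 2k}$ by sequences of signs, so that a cup is proportional to $A(+,-)-A^{-1}(-,+)$. Let $\omega$ be the covector that vanishes on unbalanced sequences and equals $A^{2i}$ on a balanced sequence having $i$ pairs in the order $(-,+)$. Define $\la T\ra(n)$ to be $A^{2n}-A^{-2n}$ times the matrix coefficient between $v_0$ and $v_0^*\otimes\omega$. In particular
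\[
J(n):=\la\emptyset\ra(n)=\pm(A^2-A^{-2})J_K(A^{-1},n).
\]

The covector $\omega$ kills cups. Like a Jones--Wenzl idempotent, it therefore absorbs a positive crossing as $A$ and a positive twist of one strand as $-A^3$. For a motion of the framed ends in $\mathbb C$, put
\begin{equation}\label{eq:theta}
\Theta=\frac1\pi\Big(\sum_{\text{pairs of ends}}\Delta\arg(\zeta-\zeta')+\frac32\sum_{\text{ends}}\Delta(\text{angle of the framing})\Big).
\end{equation}
Dragging $T$ along a motion that starts and finishes in the fixed row multiplies $\la T\ra$ by $\pm A^{-\Theta}$. Hence $\la\cdot\ra$ extends, up to sign, to a function $[\,\cdot\,]$ on tangles with ends anywhere, such that
\begin{equation}\label{eq:drag}
[T']=\pm A^{-\Theta}[T]\qquad\text{whenever $T$ is dragged to $T'$.}
\end{equation}
The real exponents here are used only for bookkeeping.

For $c\in\ZZ_{\ge0}^{\mathcal E}$, let $T_c$ consist of $c_e$ untwisted parallel strands along each edge $e$. We take $[T_c]$ in the limit where the strands approach the edges. Moving a strand around its edge moves its two ends by mirror-image motions, so $\Theta=0$. Thus $[T_c]$ does not depend on how the strands are arranged. Fix one motion taking the ends of the edges to the row, apply its cable to $T_c$, and let $f(c)$ be the value of $\la\cdot\ra$ on the result. Then $f(0)=J$, and $f(c)=\pm A^{G(c)}[T_c]$ for a real quadratic polynomial $G$.

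\subsection{The recursions}

We write $e$ also for the basis vector of $\ZZ^{\mathcal E}$ given by an edge. The symbol $*$ denotes a factor $\pm A^{l(c)}$, where the sign is constant and $l$ is an integral affine function. Let $e_1,e_2,e_3$ be the boundary edges, and let $\gamma_i\subset\partial X\setminus v$ be a curve parallel to $e_i$, framed by $\partial X$.

\begin{lem}\label{lem:rel}
If $p_1,p_2,p_3\in\ZZ^{\mathcal E}$ are the sums of the three pairs of opposite edges of a tetrahedron, then for $c\ge0$,
\begin{equation}\label{eq:R1}
*f(c+p_1)+*f(c+p_2)+*f(c+p_3)=0.
\end{equation}
For $(i,j,l)=(1,2,3),(2,1,3),(3,1,2)$ and $c\ge e_j+e_l$,
\begin{equation}\label{eq:R2}
\la\gamma_i\cup T_c\ra=*f(c+e_l-e_j)+*f(c+e_j-e_l)+*f(c+2e_i-e_j-e_l).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:R1}, push the two extra strands into the tetrahedron and drag their ends to the centers of its four corner triangles. The three resulting tangles in the tetrahedron satisfy a Kauffman relation.

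For \eqref{eq:R2}, push the boundary cables slightly into $X$. Resolve the crossing of $\gamma_i$ with the strand of $e_j$ nearest to $\partial X$. One smoothing is a strand parallel to $e_l$, which gives the first term. The other smoothing crosses the nearest strand of $e_l$ once. Resolving that crossing gives two strands parallel to $e_j$ or two parallel to $e_i$.

In both cases a fixed number of ends is dragged past the cables, so the factors have the stated form.
\end{proof}

Let $M$ be multiplication by $A^{2n}$, and let $L$ be the shift $n\mapsto n+1$. Put $Y_i=M$ if $e_i$ is the meridian, and $Y_i=A^jM^jL$ if $e_i$ has slope $j\in\ZZ$.

\begin{lem}\label{lem:periph}
If $T$ has $2k$ ends and $n$ is large, then $\la\gamma_i\cup T\ra=(a_kY_i+b_kY_i^{-1})\la T\ra$. Here $a_k$ and $b_k$ are Laurent polynomials in $A^k$ over $\QQ(A,M)$, and $a_0,b_0=\pm1$.
\end{lem}

\begin{proof}
A meridian acts by the scalar $-M-M^{-1}$. The case of slope $j$ follows from that of slope $0$ by conjugating with the framing factor $\pm A^{j(n^2-1)}$.

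A longitude amounts to coloring $K$ by $V\otimes V_n=V_{n+1}\oplus V_{n-1}$ and taking the partial trace over $V$. The space $V\otimes v_0$ lies in the span of the highest weight vectors of the two summands and the second weight vector $v_1$ of $V_{n+1}$, with coefficients in $\QQ(A,M)$. The covector $\omega$ factors through the quotient $V_{2k+1}$. For an intertwiner $\Phi\colon V_{n+1}\to V_{n+1}\otimes V_{2k+1}$, the raising operator kills $\Phi(v_0)$, and the lowering operator takes it to $\Phi(v_1)$. These two conditions show that the diagonal coefficient at $v_1$ is the one at $v_0$ times $r+r'[k][k+1]/[n]$. Here $r,r'\in\QQ(A,M)$, and the brackets are quantum integers. This gives the stated form. For $k=0$ the formula is the rule $V\otimes V_n=V_{n+1}\oplus V_{n-1}$ for the colored Jones polynomial.
\end{proof}

We need these recursions when some $c_e$ are negative. This is where admissibility is used. Let $\FF=\QQ((y))((h^{1/2}))$. Put $A=e^h$ and $M=e^y$, and let $L$ act by $y\mapsto y+2h$. A series in $\QQ[[y,h^{1/2}]]$ is determined by its values at $y=2nh$ for large integers $n$, and we identify it with this sequence. Let
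\[
U=\{c\in\ZZ^{\mathcal E}:\textstyle\sum_ec_e=0\}.
\]

\begin{lem}\label{lem:extend}
There is a function $f\colon U\to\FF$ with $f(0)=J$ that satisfies \eqref{eq:R1} whenever $\sum c_e=-2$, and satisfies \eqref{eq:R2}, with left side $(\pm Y_i\pm Y_i^{-1})f(c)$, for all $c\in U$.
\end{lem}

\begin{proof}
Let $t_e\neq0$ be the class of $e$ in $H_1(X)$. We claim that for $c\ge0$, with suitable signs,
\begin{equation}\label{eq:poly}
f(c)=\prod_e\big(\pm(M^{t_e}-M^{-t_e})\big)^{c_e}\sum_{r\ge0}h^{r/2}f_r(c),\qquad f_r\in\QQ((y))[c].
\end{equation}
Compute $f(c)$ from the cable of one fixed diagram, using the $R$-matrix
\[
A^{\mathsf H\otimes\mathsf H}\sum_{l\ge0}A^{l(l-1)}\frac{(A^2-A^{-2})^l}{[l]!}\,\mathsf E^l\otimes\mathsf F^l
\]
and the basis $v_j=\mathsf F^jv_0$, for which $\mathsf Ev_j=[j][n-j]v_{j-1}$. At a self-crossing of $K$, after the framing factor is removed, the $l$th term lies in the ideal $(y,h)^l$. So the state sum converges in $\QQ[[y,h]]$.

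At a crossing of $K$ with a strand of $T_c$, the diagonal entries are $M^{\pm1/2}(1+O(h))$. One off-diagonal entry is $O(1)$ and the other is $O(h)$. Rescaling $v_j$ by $h^{j/2}$ makes both $O(h^{1/2})$, and does not affect the self-crossings of $K$. All other weights involving $T_c$ equal their values at $A=1$ up to $O(h)$. This includes the weight of $\omega$, which is a product over pairs of ends. Thus every local weight involving $T_c$ is a classical weight plus an error $O(h^{1/2})$.

A term contributing to $h^{r/2}$ contains at most $r$ errors, and these touch at most $2r$ strands. Every other strand along $e$ decouples from the sum and contributes $\pm(M^{t_e}-M^{-t_e})$. The rest of the term depends only on how many strands of each cable are touched and on the pattern of errors among them. The number of ways to choose those strands is a product of binomial coefficients in the $c_e$. This proves \eqref{eq:poly}.

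Use \eqref{eq:poly} to define $f$ on all of $\ZZ^{\mathcal E}$. Substitute it into \eqref{eq:R1} or \eqref{eq:R2}, apply Lemma~\ref{lem:periph} with $k=\sum c_e$, and divide by the product in \eqref{eq:poly}. The coefficient of each power of $h$ is a polynomial identity in $c$. It holds on an orthant, so it holds everywhere. Now restrict to $U$.
\end{proof}

\section{Jones slopes}\label{sec:slopes}

\subsection{Overview and notation}

In this section we prove Theorem~\ref{thm:normal}. We first show that the leading terms of the recursions can cancel only in directions given by normal surfaces. In such a direction they combine into one binomial, which records the Euler characteristic. Finally we eliminate $c$ and obtain a recursion for $J$ whose leading part is a product of these binomials.

After passing to the mirror image if necessary, we may assume that $(s,x)$ comes from $d(n)$. Choose $p>0$ with $ps\in\ZZ$ such that the maximum degree in $A$ satisfies
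\begin{equation}\label{eq:deg}
\deg J(n)=-sn^2+2xn+\mathrm{const}
\end{equation}
for large $n$ in a residue class modulo $p$. Label the boundary edges so that $e_3$ has the largest intersection number with the slope $s$.

A \emph{monomial} is a non-zero scalar multiple of an operator
\[
(g\phi)(c,n)=A^{\la\xi,c+u/2\ra+2i(n+j/2)}\,\phi(c+u,n+j)
\]
on functions $U\to\FF$, where $u\in U$, $\xi\in\mathrm{Hom}(U,\ZZ)$ and $i,j\in\ZZ$. The displayed operator is \emph{normalized}. Monomials commute up to scalars, and a product of pairwise commuting normalized monomials is normalized. Let $\TT$ be the algebra spanned by the monomials over $\Bbbk=\QQ(A^{1/2})$. Put $Z=A^{sp^2}M^{sp}L^p$.

For $w\in\RR^{\mathcal E}$, taken modulo constant vectors, and $m\ge0$, define the \emph{order} of $g$ by
\[
\nu_{w,m}(g)=\la w,u\ra+m(i-sj).
\]
If $w$ is integral and $p$ divides $m$, then the monomial $E_{w,m}=A^{-2\la w,c\ra}Z^{m/p}$ satisfies
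\begin{equation}\label{eq:euler}
E_{w,m}\,g=A^{2\nu_{w,m}(g)}\,g\,E_{w,m}.
\end{equation}

Lemma~\ref{lem:extend} gives finitely many elements of $\TT$ that annihilate $f$. We call them the \emph{relations}. Each is a sum of three or five monomials, its \emph{terms}. A term of maximal order is \emph{leading}. The patterns of leading terms divide the half-space $m\ge0$ into a rational fan. A ray of this fan with $m>0$ is \emph{critical} if every relation has at least two leading terms on it.

\subsection{Critical rays are normal surfaces}

For a normal surface $S$, let $w(S)\in\ZZ^{\mathcal E}$ be its vector of edge weights. In each tetrahedron, the maximum of $\la w(S),p_1\ra$, $\la w(S),p_2\ra$, $\la w(S),p_3\ra$ is attained at least twice. The number of quadrilaterals is half the difference between the maximum and the minimum. Conversely, any rational $w$ with this property in every tetrahedron determines a solution of the normal surface equations, whose triangle coordinates may be negative. Adding a large constant to $w$ and rescaling gives an embedded normal surface. The link of $v$ is a disk with all weights $2$.

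If all terms of every relation have equal order, then $m=0$ and there are no quadrilaterals, so $w$ is constant. Hence the cones of the fan contain no lines.

\begin{lem}\label{lem:surface}
Every critical ray is spanned by a point $(w(S),m)$, where $S$ is a connected normal surface. The boundary of $S$ consists of $\kappa\ge0$ trivial curves and of curves of slope $s$ meeting the meridian $m$ times. On this ray, the relations \eqref{eq:R2} with $i=1,2$ have exactly two leading terms: one of $Y_i^{\pm1}$, and the shift by $e_3-e_j$.
\end{lem}

\begin{proof}
Let $(w,m)$ lie on the ray, and write $w_i=w_{e_i}$. Put $y_i=|\nu_{w,m}(Y_i)|$. This is the intersection number of $e_i$ with $m$ sheets of slope $s$, so $y_i>0$. The terms on the right of \eqref{eq:R2} have orders $2w_r-w_j-w_l$ for $r=1,2,3$.

If $w_j=w_l\ge w_i$, then $Y_i^{\pm1}$ would be the only leading term. So $w_1,w_2,w_3$ have a unique maximum. The right side of each relation then has a unique term of largest order, and that order must be $y_i$. It follows that the maximum is $w_3$, and that $y_1=w_3-w_2$, $y_2=w_3-w_1$, $y_3=y_1+y_2$. After adding a constant to $w$ we have
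\begin{equation}\label{eq:norm}
w_i=y_i\quad(i=1,2,3).
\end{equation}
This gives the claim about leading terms. The relations \eqref{eq:R1} give a normal surface, and \eqref{eq:norm} says that its essential boundary curves have slope $s$.

Let $S$ be a component of this surface other than a vertex link, with $m'\ge0$ sheets. Every term that is leading at $(w,m)$ is leading at $(w(S),m')$. So this non-zero point lies on the same ray of the fan.
\end{proof}

For the rest of the section, represent each critical ray by a point $(w,m)$ that satisfies \eqref{eq:norm}, has integer normal coordinates, and has $p\mid m$. Let $\chi(w)$ be the Euler characteristic, extended linearly. Up to scale $w$ is $w(S)$ minus $\kappa$ vertex links. So $\chi(w)/m$ is the ratio that appears in Theorem~\ref{thm:normal}.

Give every corner of every normal disk the angle $\pi/3$. A boundary edge $e$ lies in $d_e-2$ dihedral angles, and $w_3=w_1+w_2$. If $q(w)$ is the number of quadrilaterals, the Gauss--Bonnet formula therefore gives
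\begin{equation}\label{eq:chi}
\chi(w)=\sum_e\Big(1-\frac{d_e}6\Big)w_e-\frac{q(w)+w_1+w_2}{3}.
\end{equation}

\subsection{The Euler characteristic}

Fix a critical ray. Consider the relations \eqref{eq:R1} for the tetrahedra that contain quadrilaterals, and the relations \eqref{eq:R2} for $i=1,2$. Each has exactly two leading terms. Keeping only these gives an equation $z\phi=\phi$ for a monomial $z$, which we call a \emph{move}. The \emph{multiplicity} of a move is the number of quadrilaterals in the first case. It is $w_2$ for $i=1$ and $w_1$ for $i=2$.

\begin{lem}\label{lem:sweep}
Suppose that the moves commute. After some of them are replaced by their inverses, their product with multiplicities is $\pm A^{2\chi(w)}E_{w,m}^{-1}$.
\end{lem}

\begin{proof}
Conjugation by $A^{G(c)}$ fixes $E_{w,m}$, so we may compute with $[T_c]$ in place of $f(c)$.

\emph{The paths of the ends.} In a tetrahedral move, each of four ends travels inside its triangle of $\mathcal S$ from a vertex to the center and on to another vertex. All four paths turn the same way, by $\pi/3$. In a boundary move, two ends travel across opposite outer triangles. Each leaves a vertex in the direction of $\infty$ and reaches the next vertex from the direction of $\infty$. Both paths turn the same way, by $2\pi/3$. Invert moves so that all paths turn left. The third vertex of the triangle then lies to the right of the path.

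For such a path $\eta$, put $\theta_a(\eta)=\frac1\pi\Delta_\eta\arg(\zeta-a)$. Let $\bar n_a$ be the average of the numbers of ends at $a$ before and after the move. We claim that each move has the form
\begin{equation}\label{eq:move}
[T_{c+u}]=\pm A^{-\Theta'}Y[T_c],\qquad
\Theta'=\sum_\eta\sum_a(\bar n_a-\alpha_a)\theta_a(\eta)-\frac23,
\end{equation}
where $Y=1$ for a tetrahedral move and $Y=Y_i^{\pm1}$ for a boundary move.

\emph{The contribution of one path.} Let $\eta$ run from $a_0$ to $a_1$ and turn by $\pi\tau$. To compute the rotation of a pair of moving ends, we average the two orders in which they can move one at a time. The rotations that this ignores take place arbitrarily close to a vertex of $\mathcal S$. They cancel against the mirror-image rotations of the same two strands at the other end of that edge. So $\eta$ contributes
\[
\sum_a\bar n_a\theta_a(\eta)-\tfrac12\big(\theta_{a_0}(\eta)+\theta_{a_1}(\eta)\big)
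\]
to the first sum in \eqref{eq:theta}.

By \eqref{eq:metric}, a parallel vector field along $\eta$ rotates in $\mathbb C$ by $-\pi\sum_a\alpha_a\theta_a(\eta)$. For a simple arc in the plane, the total turning of the tangent is the sum of the angles swept out as seen from its two endpoints. Hence $\theta_{a_0}+\theta_{a_1}=\tau-\sum_a\alpha_a\theta_a$. If the framing is transported in parallel, the total contribution of $\eta$ to $\Theta$ is therefore
\begin{equation}\label{eq:hop}
\sum_a(\bar n_a-\alpha_a)\theta_a(\eta)-\tau/2.
\end{equation}

\emph{Tetrahedral moves.} Start with framings perpendicular to the angle bisectors, and drag the ends to the centers by parallel transport. The three resulting values of $[\,\cdot\,]$ satisfy a Kauffman relation whose coefficients depend only on the model tetrahedron. A rotation of order three permutes the three tangles cyclically. So the coefficients have the same degree in $A$. Summing \eqref{eq:hop} over four paths with $\tau=1/3$ gives \eqref{eq:move}.

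\emph{Boundary moves.} View $\partial X$ from the side of $K$, so that $\gamma_i$ is the over-strand. The smoothing with coefficient $A$ rotates both ends of the strand clockwise about $\infty$, so its paths turn left. The ribbon stays parallel to $\partial X$. Thus each framing rotates by $-\pi/3$ relative to parallel transport, which adds $-1/2$ to \eqref{eq:hop}. With $\tau=2/3$ and the coefficient $A$, the constant in $\Theta'$ is $2(-\frac13-\frac12)+1=-\frac23$. For the smoothing with coefficient $A^{-1}$ all three signs are reversed, and inverting the move gives \eqref{eq:move} again.

\emph{The product.} Let $C$ be the sum of all the paths, with multiplicities. Define a function $W$ on $\mathcal S\setminus C$ as follows. On a corner triangle with triangle coordinate $t$, in a tetrahedron with $q$ quadrilaterals, put $W=t+q$ to the left of the path and $W=t$ elsewhere. On an outer triangle, let $W$ be the number of normal arcs at the corresponding corner of $\partial X$. This number is $w_2$, $w_1$ or $0$, and it is the multiplicity of the path in that triangle. We run that path along the two sides that meet at $\infty$, cutting the corner there, and put $W=0$ near $\infty$.

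By the matching equations, $W$ jumps only across the paths, and it increases from right to left by the multiplicity. So $C$ is a cycle with winding number $W$. In particular the shifts $u$ add up to zero. Also $\theta_a(C)=2W_a$, where $W_a$ is the mean of $W$ on a small circle around $a$. Consider corresponding triangles at the two ends $a,a'$ of an edge $e$. The two means of $W$ in these triangles add up to $w_e$. Hence $W_a+W_{a'}=w_e$.

Since $\bar n_a$ is evaluated at $c+u/2$, equation \eqref{eq:move} expresses each move as a normalized monomial times an explicit scalar. The moves commute, so by \eqref{eq:chi} their product is
\[
\pm A^{2\sum_e(c_e+1-d_e/6)w_e-\frac23(q(w)+w_1+w_2)}\,Y'=\pm A^{2\chi(w)}A^{2\la w,c\ra}\,Y',
\]
where $Y'$ is a normalized monomial in $M$ and $L$. This product commutes with the two boundary moves. By \eqref{eq:euler}, so does $E_{w,m}$. Hence $Y'Z^{m/p}$ commutes with $Y_1$ and $Y_2$, which forces $Y'=Z^{-m/p}$.
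\end{proof}

\subsection{Eliminating the edge variables}\label{sub:elim}

Let $\mathcal B\subset\TT$ be the Noetherian subalgebra generated by $Z^{\pm1}$ and $M^{-1}$. Call a polynomial in $Z$ \emph{allowed} if it is a non-zero scalar times a product of factors
\[
Z^{2m/p}-A^{4(\chi(w)-j)},\qquad (w,m)\text{ critical},\quad j\ge0.
\]

\begin{prop}\label{prop:elim}
There is an allowed polynomial $\varphi$ with $\varphi(Z)J\in M^{-1}\mathcal BJ$.
\end{prop}

\begin{proof}
\emph{Step 1: sheaves.} Our fan is the normal fan of a polyhedron, namely the sum of the Newton polytopes of the relations and the ray of $M^{-1}$. For each maximal cone $\sigma_i$, choose a monomial $g_i$ at the corresponding vertex. Let $R_i\subset\TT$ be spanned by the monomials of order $\le0$ on $\sigma_i$. This ring is Noetherian. The ring $R_{ij}$ attached to $\sigma_i\cap\sigma_j$ is its localization at the normal element $g_j g_i^{-1}$. Let $R=\bigcap_iR_i$. It is spanned by the monomials with $u=0$ and order $\le0$.

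By a \emph{sheaf} we mean a family $\mathcal F$ of finitely generated left $R_i$-modules $\mathcal F_i$, with compatible identifications of their localizations. We claim that the \v Cech cohomology of a sheaf is finitely generated over $R$. Serre's argument applies, as follows.

For the sheaf $\mathcal O(-k)=(R_ig_i^{-k})$, the \v Cech complex has a basis of monomials. Up to non-zero scalars in the action of $R$, it is the \v Cech complex of a line bundle on a commutative toric variety, projective over an affine base. So the claim holds for $\mathcal O(-k)$.

Now let $a\in\mathcal F_i$. For large $k$, the element $g_j^{-k}g_i^ka$ lifts to some $a_j\in\mathcal F_j$ for every $j$. The assignments $g_j^{-k}\mapsto a_j$ agree on overlaps up to elements that vanish after localizing to the chart $i$. Replacing $a_j$ by $g_j^{-k-l}g_i^lg_j^ka_j$ for large $l$ removes these discrepancies. This gives a map $\mathcal O(-k-l)\to\mathcal F$ whose image contains $a$. Hence every sheaf is a quotient of a finite sum of sheaves $\mathcal O(-k)$. The claim follows by descending induction on the cohomological degree.

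\emph{Step 2: a local computation.} Let $\mathcal M$ be the sheaf $(R_if)$. Let $\rho$ be a ray of $\sigma_i$ with $m>0$. Let $\mathfrak p_\rho\subset R_i$ be the ideal spanned by the monomials of negative order on $\rho$, and put $\mathcal G=R_if/\mathfrak p_\rho f$. We claim that $\mathcal G=0$ unless $\rho$ is critical, and that in the critical case a power of $\delta=E_{w,m}^2-A^{4\chi(w)}$ kills $\mathcal G$.

Put $\delta=1$ if $\rho$ is not critical. By \eqref{eq:euler}, $\delta$ is central in $R_i/\mathfrak p_\rho$. If the claim fails, the cyclic module $\mathcal G[\delta^{-1}]$ has a simple quotient over the localized ring, generated by the image $\bar f\neq0$ of $f$. Monomials are normal elements, so each acts on this quotient by zero or bijectively. Those that act bijectively are the monomials of order zero on some face $\sigma'\supset\rho$ of $\sigma_i$.

Divide each relation on the left by a term that is leading on $\sigma_i$, and apply it to $\bar f$. Only the terms that are leading on $\sigma'$ survive, so there are at least two of them. They are also leading on $\rho$. Thus $\rho$ is critical, and every move of $\rho$ fixes $\bar f$. Monomials that fix a common non-zero vector commute. Lemma~\ref{lem:sweep} now gives $\delta\bar f=0$, a contradiction.

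Some product of the ideals $\mathfrak p_\rho$ lies in $M^{-1}R_i$. So $R_if/M^{-1}R_if$ has a finite filtration whose quotients are sums of images of finitely many spaces $g\mathcal G$, with $g\in R_i$ a monomial. By \eqref{eq:euler}, such an image is killed by a power of $E_{w,m}^2-A^{4(\chi(w)+\nu_{w,m}(g))}$, and $\nu_{w,m}(g)\le0$. Taking the product over all charts, we find that $\mathcal M/M^{-1}\mathcal M$ is killed by a product of elements
\begin{equation}\label{eq:kill}
E_{w,m}^2-A^{4(\chi(w)-j)},\qquad (w,m)\text{ critical},\quad j\ge0.
\end{equation}

\emph{Step 3: restriction to $c=0$.} Let $Q_1,\dots,Q_r$ be the operators $A^{\la\xi,c\ra}$ for a basis of $\mathrm{Hom}(U,\ZZ)$. They are central in $R$, and $R$ is a finite module over $\mathcal B[Q_1^{\pm1},\dots,Q_r^{\pm1}]$. For a sheaf $\mathcal F$, form the Koszul complex of $Q_1-1,\dots,Q_r-1$, in degrees $-r,\dots,0$, on the \v Cech complex of $\mathcal F$. Let $\mathbb H(\mathcal F)$ be the cohomology of the total complex in degree $0$.

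Each $Q_l$ acts as the identity on Koszul cohomology. By Step~1 and the spectral sequence of the double complex, $\mathbb H(\mathcal F)$ is finitely generated over $\mathcal B$. Moreover $E_{w,m}$ acts on it as $Z^{m/p}$. So by \eqref{eq:kill}, an allowed polynomial $\varphi_0$ kills $\mathbb H(\mathcal M/M^{-1}\mathcal M)$. The long exact sequence gives
\[
\varphi_0(Z)\,\mathbb H(\mathcal M)\subset M^{-1}\mathbb H(\mathcal M).
\]

All the modules of $\mathcal M$ lie in $\TT f$. The \v Cech complex of the constant family $\TT f$ is quasi-isomorphic to $\TT f$. We obtain $\mathcal B$-linear maps
\[
\mathbb H(\mathcal M)\longrightarrow\TT f\Big/\sum_l(Q_l-1)\TT f\longrightarrow\FF,
\]
the second being evaluation at $c=0$. The class of the global section $f$ maps to $J$. So the image $H\subset\FF$ is a finitely generated $\mathcal B$-module with $J\in H$ and $\varphi_0(Z)H\subset M^{-1}H$.

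\emph{Step 4.} We have $\varphi_0(A^{2p}Z)M^{-1}=M^{-1}\varphi_0(Z)$, and $\varphi_0(A^{2p}Z)$ is again allowed. So for every $k$ there is an allowed $\varphi$ with $\varphi(Z)J\in M^{-k}H$. The submodules $H_k=\{a\in H:M^{-k}a\in\mathcal BJ\}$ increase with $k$, so $H_k=H_{k-1}$ for some $k$. For this $k$ we get $\varphi(Z)J\in M^{-k}H_{k-1}\subset M^{-1}\mathcal BJ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

Proposition~\ref{prop:elim} is an identity of sequences for large $n$. Evaluate it on the residue class of \eqref{eq:deg}. There $\deg(Z^kJ)(n)=\deg J(n)+2xpk$, while an element of $M^{-1}\mathcal BJ$ has degree at most $\deg J(n)-2n+O(1)$. So the terms of top degree in $\varphi(Z)J$ must cancel.

Give $Z$ the degree $2xp$. Then $\varphi$ has at least two terms of top degree, and hence so does one of its factors. This means that $4xm=4(\chi(w)-j)$ for some critical $(w,m)$ and some $j\ge0$. Thus $x\le\chi(w)/m$, and Lemma~\ref{lem:surface} provides the surface. \qed

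\section{Boundary slope and Euler characteristic}\label{sec:count}

We prove the inequality in Theorem~\ref{thm:main}. Put $b=1-\chi(F)$. Then $b\ge1$, since $F$ is non-orientable. Theorem~\ref{thm:normal} implies $x\le1$, so \eqref{eq:main} is strict if $s=\sigma$. From now on assume $s\neq\sigma$. Take a triangulation from Lemma~\ref{lem:tri} with $\sigma'\neq s$, and let $S$ and $m$ be given by Theorem~\ref{thm:normal}.

\subsection{Cutting along the spanning surface}

Add a collar to $X$ and extend $F$ across it, so that $v$ becomes an interior point of $F$. In the collar, cap off the trivial boundary curves of $S$ and extend the others. Since normal curves on a one-vertex torus meet the edges minimally, $S\cap F$ now has $m|s-\sigma|/2$ arcs. Each arc is essential in $F\setminus v$. Otherwise it would cut off a disk, and an outermost piece of an edge in that disk would contradict normality.

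Remove the circles of $S\cap F$ that are trivial in $F$ by surgery on $S$, discarding spheres as they appear. Each surgery creates at most one sphere, so $\chi(S)$ does not decrease. We still have $mx\le\chi(S)$.

Let $X_F$ be $X$ cut along $F$. Its boundary $\Sigma$ is the union of a double cover of $F$ and an annulus in $\partial X$. Collapsing the annulus along meridians gives a projection $\Sigma\to F$. Let $\Lambda$ be the union of the components of $S\cap\Sigma$ that meet the annulus. Let $N$ be the number of components of $\Lambda$ that bound disks in $X_F$.

Since $F$ is incompressible, every disk of $S\cap X_F$ has its boundary in $\Lambda$. Cutting along an arc raises the Euler characteristic by one. Therefore
\begin{equation}\label{eq:N}
mx+\tfrac m2|s-\sigma|\le\chi(S\cap X_F)\le N.
\end{equation}
It remains to show that $N\le m(b+1)$.

\subsection{The curves as walks in a graph}

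Number the endpoints of the arcs cyclically along $\partial F$. In the annulus, $\Lambda$ joins the point $i$ on one side of $F$ to the point $i+m$ on the other. So the projection of $\Lambda$ consists of the arcs, each taken twice, and the boundary segments $[i,i+m]$. Each gap between consecutive endpoints is covered by exactly $m$ segments.

The two segments adjacent to a lift of an arc lie on opposite sides of that arc. To see this, orient a neighborhood of the arc in $F$, and compare the induced boundary orientation with an orientation of $K$. If the comparisons at the two ends agree, the lift continues forward along $K$ at both ends or backward at both ends. If they disagree, it continues forward at one end and backward at the other. In either case the segments leave on opposite sides.

Take one arc from each parallel class, and extend these to a maximal system of disjoint, non-parallel essential arcs in $F\setminus v$ with ends on $\partial F$. The dual graph $\Gamma$ is a spine of $F$. It has $2b-1$ trivalent vertices and one univalent vertex, which lies in the region containing $v$. Call the edge at the univalent vertex the \emph{whisker}. Let $\ell_e\ge0$ be the number of arcs of $S\cap F$ dual to the edge $e$. A \emph{corner} is a pair of distinct half-edges at a trivalent vertex.

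By the preceding two paragraphs, the components of $\Lambda$ project to closed walks in $\Gamma$. These walks pass through each corner exactly $m$ times. They turn back exactly $m$ times at the univalent vertex, and nowhere else.

\begin{lem}\label{lem:orient}
Let $B$ be a $2$-connected graph or a circle.
\begin{enumerate}
\item For any two distinct points of $B$ there is an acyclic orientation with these points as the only source and the only sink.
\item For any non-zero $\psi\in H^1(B;\RR)$ there is an orientation with no source or sink, such that $\psi$ is positive on every directed closed walk.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the existence of $st$-numberings \cite{LEC}. For (2), we build a nowhere zero cochain representing $\psi$ and orient each edge so that the cochain is positive. Start with a cycle on which $\psi>0$, and make the cochain positive along it. The graph is obtained from this cycle by adding paths with distinct endpoints. When a path is added, its total value is determined by $\psi$. We can make this value non-zero by first changing the cochain by a small coboundary. Then we spread the value evenly along the path.
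\end{proof}

\begin{prop}\label{prop:count}
We have $N\le m(b+1)$. If $\Gamma$ has a bridge other than the whisker, then $N\le mb$.
\end{prop}

\begin{proof}
Given an orientation of $\Gamma$, a \emph{reversal} of a walk is a place where it changes between following and opposing the orientation. A closed walk that is not directed has at least two reversals. A trivalent vertex that is neither a source nor a sink has exactly one corner at which walks reverse, so it carries $m$ reversals. The univalent vertex also carries $m$.

Suppose the whisker is the only bridge. By Lemma~\ref{lem:orient}(1) there is an acyclic orientation whose only source is the univalent vertex and whose only sink is the midpoint of any chosen edge other than the whisker. The sink carries $2m$ reversals. Hence
\begin{equation}\label{eq:morse}
2N\le m(2b-1)+m+2m=2m(b+1).
\end{equation}

Now suppose there are other bridges. Deleting all bridges leaves pieces arranged in a tree, which we root at the univalent vertex. Each piece is a point, a circle or a $2$-connected graph. Let $B$ be a leaf other than the root. It is attached by a bridge dual to an arc $\alpha$, and neither side of $\alpha$ in $F$ is a disk.

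We claim that the disk-bounding curves of $\Lambda$ that lie over $B$ do not span $H_1(B;\RR)$. If they did, surgery along some of them would turn the part of $\Sigma$ over $B$ into a disk. The curve of $\Sigma$ over $\alpha$ would then bound a disk in $X_F$. This disk extends to a sphere meeting $F$ in $\alpha$, which contradicts indecomposability.

So there is a non-zero class $\psi\in H^1(B;\RR)$ that vanishes on these curves. Orient each such leaf by Lemma~\ref{lem:orient}(2). Direct the bridges away from the root. Orient every other piece that is not a point by Lemma~\ref{lem:orient}(1), from its incoming bridge to one of its outgoing bridges.

No trivalent vertex is now a source or a sink. A closed walk that uses a bridge crosses it in both directions. A disk-bounding walk inside one piece is not directed, by construction. So every disk-bounding walk has at least two reversals, and $2N\le m(2b-1)+m$.
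\end{proof}

Together with \eqref{eq:N}, this proves \eqref{eq:main}.

\section{Equality and alternating knots}\label{sec:alt}

Suppose that equality holds in \eqref{eq:main}. Then $N=m(b+1)$, and the whisker is the only bridge. Equality in \eqref{eq:morse} shows that every component of $\Lambda$ bounds a disk and has exactly two reversals. The sink may be placed on any edge other than the whisker, so no walk uses such an edge twice. We will replace $S$ by a surface with one sheet and apply Howie's theorem.

\subsection{Twisting}

The arcs dual to $\Gamma$ lift to circles that cut $\Sigma$ into pairs of pants and one disk. In each pair of pants, $\Lambda$ consists of three families of $m$ parallel arcs. These divide the $2m$ points on each boundary circle into two \emph{halves}. In the disk, $\Lambda$ consists of $m$ parallel arcs.

Passing one arc of $S\cap F$ rotates the $2m$ strands by one step, in a direction that depends only on the sign of $s-\sigma$. So $\Lambda=\Lambda(\ell)$, where $\Lambda(0)$ consists of $m$ parallel copies of the core of the annulus, and $\Lambda(\ell)$ is obtained from it by twisting $\ell_e$ steps along the circle of each edge $e$. Between two pairs of pants, halves are matched with halves exactly when $m$ divides $\ell_e$.

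Suppose the weight of the whisker were not divisible by $m$. Then an arc in the disk would join two points of the same half, and its walk would use an adjacent edge twice. So this weight is divisible by $m$, and changing it to zero does not change the isotopy class of $\Lambda$. We delete the whisker, merge the two adjacent edges, and add their weights. From now on $\Gamma$ is a circle or a $2$-connected trivalent graph.

\subsection{Extremal families of walks}

An \emph{$m$-cover} of a $2$-connected trivalent graph with first Betti number $b$ is a family of closed non-backtracking walks that passes through each corner $m$ times. Place a source and a sink at the midpoints of two edges and count reversals as above. This shows that an $m$-cover has at most $m(b+1)$ members. We call it \emph{extremal} if it has exactly this many. In that case no member uses an edge twice.

\begin{lem}\label{lem:planar}
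An extremal $m$-cover of a $3$-edge-connected trivalent graph consists of $m$ copies of each face of a planar embedding.
\end{lem}

\begin{proof}
This is clear for the theta graph. Any other such graph has an edge $e$ whose deletion, followed by suppression of the two bivalent vertices, leaves a $3$-edge-connected trivalent graph \cite{Tut}.

By the condition on corners, the $2m$ walks through $e$ can be paired so that partners use different corners at both ends of $e$. Splice each pair into one closed walk that avoids $e$. The result is an extremal $m$-cover of the smaller graph, so by induction it consists of faces. The $m$ spliced walks all contain the two distinct edges on which $e$ ended. In a $3$-edge-connected planar graph, two edges lie on at most one common face. So the spliced walks are the $m$ copies of one face, and $e$ divides that face in two.
\end{proof}

The next lemma concerns any closed oriented surface $\Sigma$ built from $\Gamma$ as above, with a multicurve $\Lambda(0)$ that matches halves with halves, and with a map $\Sigma\to X_F$.

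\begin{lem}\label{lem:round}
Suppose that $\Lambda(\ell)$ has $m(b+1)$ components, all null-homotopic in $X_F$. Then the same is true of some $\Lambda(\ell')$ whose weights $\ell'_e\ge0$ are all divisible by $m$.
\end{lem}

\begin{proof}
If $\Gamma$ is a circle, the $2m$ strands close up after one turn, so the total weight is divisible by $m$. If $\Gamma$ is $3$-edge-connected, Lemma~\ref{lem:planar} shows that halves are matched with halves along every edge. In both cases we take $\ell'=\ell$.

Otherwise choose a $2$-edge cut $\{e,e'\}$ with a side $\Gamma_1$ that has as few vertices as possible. Let $\Gamma_2$ be the other side. Let $\Gamma_i^+$ be $\Gamma_i$ with its two loose ends joined by an edge, and let $b_i$ be its first Betti number. Then $b_1+b_2=b+1$, and $\Gamma_1^+$ is $3$-edge-connected.

Exactly $2m$ walks cross the cut, each using $e$ once and $e'$ once. Splitting them gives $m$-covers of $\Gamma_1^+$ and $\Gamma_2^+$ with $m(b+3)=m(b_1+1)+m(b_2+1)$ members in total. So both are extremal. By Lemma~\ref{lem:planar}, the weights inside $\Gamma_1$ are divisible by $m$. The curves over $\Gamma_1$ form $b_1-1$ families of $m$ parallel curves, whose projections are a basis of $H_1(\Gamma_1)$.

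Surger $\Sigma$ along one curve from each family, and discard these families. The map to $X_F$ extends over the new disks. The part of $\Sigma$ over $\Gamma_1$ becomes an annulus, crossed by $2m$ strands that take halves to halves. So we obtain the same situation for $\Gamma_2^+$, with weight $\ell_e+\ell_{e'}$ on the new edge.

Apply the lemma to $\Gamma_2^+$ by induction. Give $e$ the resulting weight of the new edge, give $e'$ weight zero, and keep the weights inside $\Gamma_1$. The curves over $\Gamma_1$ are unchanged. In the surgered surface, the other curves are isotopic to those given by the induction. So these weights have the required property.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:detect}}\label{sub:last}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Write $\ell'=m\ell''$ for the weights of Lemma~\ref{lem:round}, and put $r=\sum_e\ell''_e$. The multicurve $\Lambda(\ell')$ consists of $m$ parallel copies of the multicurve $\Lambda_1$ defined by $\ell''$ with one sheet. So $\Lambda_1$ has $b+1\ge2$ components, and in particular $r>0$. By Dehn's lemma these components bound disjoint disks in $X_F$.

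Take $\ell''_e$ parallel arcs in $F$ dual to each edge $e$. Attach to the disks the $r$ bands that cross $F$ along these arcs. The boundary of the resulting surface $F'$ runs from each endpoint $i$ to the endpoint $i+1$. So it is a single curve that goes once along $K$ and meets $\partial F$ in $2r$ points of the same sign. Thus $F'$ is a connected spanning surface, its slope differs from $\sigma$ by $2r$, and $\chi(F')=b+1-r$. The pair $F,F'$ satisfies \eqref{eq:howie}, so $K$ is alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
An essential spanning surface $F$ is incompressible. Suppose a sphere decomposed it. Since $K$ is prime, one of the two pieces would lie in the complement of an unknotted arc in a ball. By $\pi_1$-injectivity that piece would be a M\"obius band. Its essential arc would then be homotopic into $\partial X$. So $F$ is indecomposable, and Theorem~\ref{thm:main} applies whenever its slope is non-zero.

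Suppose $K$ has a $+$-adequate diagram with $c_->0$ negative crossings. Its all-$+$ state surface $F$ is essential and has slope $\sigma=-2c_-$, and $d(n)=\sigma n^2-2\chi(F)n+O(1)$ \cite{Oza,FKP1,FKP2}. Let $(s,x)$ be the Jones pair given by $d^*(n)$ on a residue class. On that class $s_1=s-\sigma\ge0$ and $s_2=2x+2\chi(F)$. So \eqref{eq:main} says that $s_1+s_2\le4$, and equality implies that $K$ is alternating. The $-$-adequate case follows by taking the mirror image.

Conversely, a reduced alternating diagram with $c>0$ crossings is both $+$-adequate and $-$-adequate. It has $s_1=2c$ and $s_2=4-2c$, and at least one of its checkerboard surfaces has non-zero slope. Equality holds in \eqref{eq:main} for this surface. This proves both parts.
\end{proof}

\end{document}
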